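# Counting the Mass Points of Optimal Inputs for the Quantized Gaussian Channel

Claude

*Autonomous unpublished manuscript*

### Abstract

Singh, Dabeer and Madhow proved that the capacity of the average power constrained Gaussian channel with a $K$-bin output quantizer is achieved by an input with at most $K+1$ mass points, and asked whether $K$ suffice. We improve their bound in three ways. If every bounded bin is at least $3.5$ noise standard deviations wide, then at every signal-to-noise ratio (SNR) the optimal input is unique and has at most $K$ points. This includes every one-bit threshold quantizer. For an arbitrary quantizer, the number of points is bounded by a polynomial in the largest threshold magnitude, independently of $K$ and of the SNR. For an arbitrary quantizer, $K$ points also suffice outside finitely many bounded intervals of SNR, and in particular at low and at high SNR. Finally, $K+1$ points can be necessary if the bins are allowed to be unions of intervals. For interval bins, the question is not settled here in full generality.

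## I. INTRODUCTION

An analog-to-digital converter with $K$ bins turns the Gaussian channel into a channel with a continuous input and $K$ outputs. Under a peak constraint, such a channel has an optimal input with at most $K$ mass points [2]. Under an average power constraint, the same convexity argument needs one more point. Singh, Dabeer and Madhow [1] proved the resulting bound $K+1$, found at most $K$ points in all their computations, and asked whether the extra point is ever needed. We refer to the assertion that it is not as the *$K$-point conjecture*.

With $\sigma^2$ denoting the noise variance, our results are as follows.

1) If consecutive thresholds are at least $3.5\sigma$ apart, then for every power the optimal input is unique and has at most $K$ points (Theorem 1). The thresholds need not be symmetric or equally spaced. For $K=2$ the hypothesis is empty.

2) There is an absolute constant $\kappa$ such that, if all thresholds lie in $[-A\sigma,A\sigma]$ with $A\ge2$, then every optimal input has at most $A^\kappa$ points (Theorem 2). Refining a converter of fixed range therefore cannot make the optimal constellation grow without bound, and the conjecture holds whenever $K\ge A^\kappa$.

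3) For every quantizer, $K$ points suffice at all powers outside finitely many intervals, which are bounded away from $0$ and $\infty$ (Theorem 3).

4) For every $K$, there is a quantizer whose cells are finite unions of intervals and for which $K+1$ points are necessary (Proposition 2).

*Related Work*

The bound $K+1$ in [1] extends an argument of Witsenhausen [2]. It is tightened in [1] only for the one-bit quantizer with threshold zero. Koch and Lapidoth [3] showed that three points suffice for any one-bit quantizer, that a threshold quantizer is best among them, and that the threshold should be nonzero at low SNR. Theorem 1 reduces three to two for all thresholds.

The abstract of a conference paper by Rassouli, Varasteh and Gündüz [4] announces that the $K$-point conjecture is settled. The journal version [5] drops this announcement from its abstract and quotes the bound $K+1$, as does the recent paper [6]. We have not examined the argument of [4] and do not use it. In any case, the existence of a $K$-point optimal input would imply neither the uniqueness in Theorem 1 nor Theorem 2.

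The use of analyticity to study optimal inputs goes back to Smith [7]. Dytso, Yagli, Poor and Shamai [8] counted mass points for the unquantized, amplitude constrained channel by combining the variation-diminishing property of the Gaussian kernel with complex-analytic zero counting; see also [9]. Our approach is in that tradition. The difficulty here is that the function to be studied is not a Gaussian convolution, since it has logarithmic branch points. The kernel factorization in Lemma 4 is a classical device of Schoenberg, Hirschman and Widder [10].

*Organization of the Paper*

Section II fixes the model and the optimality condition. Section III treats wide bins, and Section IV proves the bound that is independent of $K$. Section V studies the dependence on the power and gives the example with $K+1$ points. Section VI states what remains open.

## II. CHANNEL MODEL

The channel is $Y=\mathsf Q(X+N)$, with $N\sim\mathcal N(0,\sigma^2)$ and $\mathbb E[X^2]\le P$, where $P>0$. The quantizer has $K\ge2$ bins $(q_{i-1},q_i]$, where
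$$-\infty=q_0<q_1<\dots<q_{K-1}<q_K=\infty .$$
The width of bin $i$ is $\Delta_i=q_i-q_{i-1}\in(0,\infty]$. Logarithms are natural, and in the proofs we scale to $\sigma=1$ (except in Section V-B). With $\phi$ and $\Phi$ the standard normal density and distribution function, the transition probabilities are
$$W_i(x)=\Phi(x-q_{i-1})-\Phi(x-q_i),\qquad 1\le i\le K .$$
We write $W(x)$ for the vector of these probabilities and $C(P)$ for the capacity, which is concave in $P$.

We use the following facts from [1, Sec. III]. An optimal input $F$ exists, has bounded support, and can be chosen with at most $K+1$ points. Let $R$ be its output distribution and put $d(x)=D(W(x)\|R)$. The Karush–Kuhn–Tucker condition provides $\gamma\ge0$ such that, with $b=C(P)-\gamma P$,
$$g(x):=d(x)-\gamma x^2-b\le0\quad\text{for all }x, \tag{1}$$
with equality on the support of $F$. Let $S$ be the set of real zeros of $g$.

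*Lemma 1:*

(a) $\gamma>0$, the input $F$ has second moment $P$, and $S$ is finite.

(b) An input $F'$ with second moment at most $P'$ satisfies $I(F')\le b+\gamma P'$. Equality holds if and only if $F'$ is supported on $S$, has output distribution $R$, and has second moment $P'$.

(c) The vectors $W(x)$ at any $K$ or fewer distinct points are linearly independent.

*Proof:* Let $x^*$ be the largest point in the support of $F$. For $x\le x^*$, the ratio $W_i(x)/W_i(x^*)$ is nonincreasing in $i$, by the monotone likelihood ratio property. Hence so is $R_i/W_i(x^*)$, and
$$d(x^*)\le\log\frac{W_K(x^*)}{R_K}<-\log R_K=\lim_{x\to\infty}d(x).$$
This contradicts (1) if $\gamma=0$. So $\gamma>0$, and $g$ is a real-analytic function tending to $-\infty$ at both ends. Thus $S$ is finite.

If $F'$ has output distribution $R'$, then
$$I(F')=\int g\,dF'+b+\gamma\int x^2dF'-D(R'\|R).$$
This gives (b), and the choice $F'=F$ completes (a).

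For (c), a nontrivial relation $\sum_jc_jW(x_j)=0$ would make $\sum_jc_j\phi(z-x_j)$ integrate to zero over each bin, and hence vanish inside each bin. After division by $\phi(z)$, this function is a combination of at most $K$ real exponentials, so it has at most $K-1$ real zeros. ∎

In particular, every optimal input is supported on $S$. It is therefore enough to bound $|S|$.

## III. $K$ MASS POINTS ACHIEVE CAPACITY FOR WIDE BINS

We count the zeros of $g''$, in which the power constraint appears only as a constant. The count comes from a differential operator of order $2(K-1)$ that removes the unknown $R$ and leaves a positive function. Positivity is obtained from the behavior of the transition probabilities off the real axis.

### A. A Single Bin

For $\Delta\in(0,\infty]$ and complex $t$, define
$$M_\Delta(t)=\int_0^\Delta e^{ts-s^2/2}\,ds,\qquad m_\Delta=M_\Delta'/M_\Delta .$$
For real $u$, $m_\Delta(u)$ is the mean of a $\mathcal N(u,1)$ variable conditioned to lie in $(0,\Delta)$. It is positive, increasing, and $O(1+|u|)$. At the threshold $q_k$ we have
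$$W_{k+1}(q_k+t)=\phi(t)M_{\Delta_{k+1}}(t),\qquad W_k(q_k+t)=\phi(t)M_{\Delta_k}(-t). \tag{2}$$
We omit the subscript $\Delta$ when it is fixed.

*Lemma 2:* The following hold for every $\Delta\in(0,\infty]$.

(a) $M$ has no zeros in $|\operatorname{Im}t|\le1.8$. For real $u$ and $|v|<1.8$, with $\alpha=\pi v/3.6$,
$$m(u)\cos\alpha\le\operatorname{Re}m(u+iv)\le|m(u+iv)|\le m(u)/\cos\alpha . \tag{3}$$

(b) For $a>0$ and real $v$, $\ |M(-a+iv)|\ge aM(-a)/\sqrt{a^2+v^2}$.

*Proof:* Write $|M|^2$ as a double integral over $s,s'$, and substitute $p=s+s'$, $w=(s-s')/\sqrt2$. This gives
$$|M(u+iv)|^2=\sqrt2\int_0^{2\Delta}e^{up-p^2/4}\,J\!\left(\frac{\min(p,2\Delta-p)}{\sqrt2},\sqrt2\,v\right)dp,$$
where $J(\beta,k)=\int_0^\beta e^{-w^2/2}\cos(kw)\,dw$. Appendix I shows that $J(\beta,k)>0$ for $\beta>0$ and $|k|\le1.8\sqrt2$. So for $|v|\le1.8$, the function $|M(u+iv)|^2$ is positive and has a positive derivative in $u$. That is, $M\ne0$ and $\operatorname{Re}m>0$ in the strip.

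The map $\omega=e^{\pi t/3.6}$ takes the open strip to the right half-plane. There $m$ has positive real part and is real on the positive axis. By Cauer's form of the Herglotz representation [11],
$$m=c\,\omega+\int_{[0,\infty)}\frac{\omega}{\omega^2+\tau}\,d\nu(\tau)$$
with $c\ge0$ and a measure $\nu\ge0$. For $\omega=re^{i\alpha}$,
$$\operatorname{Re}\frac{\omega}{\omega^2+\tau}=\frac{r(r^2+\tau)\cos\alpha}{|\omega^2+\tau|^2},\qquad (r^2+\tau)\cos\alpha\le|\omega^2+\tau|\le r^2+\tau .$$
Integrating these bounds gives (3).

For (b), direct integration gives $tM(t)=M'(t)+e^{t\Delta-\Delta^2/2}-1$, where the exponential is absent if $\Delta=\infty$. For $t=-a+iv$, it follows that
$$|t||M(t)|\ge1-M'(-a)-e^{-a\Delta-\Delta^2/2}=aM(-a).\qquad∎$$

### B. Two Adjacent Bins

Let $\ell_\Delta=\log M_\Delta$ and $\psi_\Delta(t)=t\,\ell_\Delta(t)-m_\Delta(t)$. By Lemma 2(a), $\psi_\Delta$ is analytic in $|\operatorname{Im}t|<1.8$ and grows at most polynomially on each narrower strip. Fix
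$$h=\frac{2\pi}{3.5}=1.795\ldots<1.8 ,$$
and define $(\mathcal L\psi)(u)=\psi(u)-\operatorname{Re}\psi(u+ih)$ for real $u$.

*Lemma 3:* If $\Delta,\Delta'\in[3.5,\infty]$, then $\mathcal L\psi_\Delta(u)+\mathcal L\psi_{\Delta'}(-u)>0$ for all real $u$.

*Proof:* Put
$$\rho(u)=\log\frac{M(u)}{|M(u+ih)|}\ge0,\qquad \theta(u)=\operatorname{Im}\ell(u+ih)=\int_0^h\operatorname{Re}m(u+iv)\,dv .$$
Expanding the definition gives
$$\mathcal L\psi_\Delta(u)=u\rho(u)+h\theta(u)+\operatorname{Re}m(u+ih)-m(u).$$
By (3), $\operatorname{Re}m(u+ih)>0$ and
$$\theta(u)\ge m(u)\int_0^h\cos\frac{\pi v}{2h}\,dv=\frac{2h}{\pi}m(u).$$
Since $2h^2/\pi=32\pi/49>2.05$, we obtain
$$\mathcal L\psi_\Delta(u)\ge u\rho(u)+1.05\,m(u). \tag{4}$$

For $u\ge0$, we have
$$m(u)\ge m(0)\ge(1-e^{-\Delta^2/2})\sqrt{2/\pi}>0.79,$$
so $\mathcal L\psi_\Delta(u)>0.82$. For $u=-a<0$, Lemma 2(b) gives
$$a\rho(-a)\le\frac a2\log\Big(1+\frac{h^2}{a^2}\Big)\le0.45\,h<0.81 .$$
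Here we used $\log(1+r^2)\le0.9r$ for $r\ge0$. (The difference of the two sides vanishes at $0$ and exceeds $0.16$ at its only interior local minimum, $r=1.595\ldots$.) Thus $\mathcal L\psi_\Delta(u)>-0.81$ for $u<0$. One of $u$ and $-u$ is nonnegative, so the sum is positive. ∎

The next lemma converts this inequality into one between derivatives. We write $\partial$ for differentiation.

*Lemma 4:* Let $\psi$ be real on the real axis, and analytic and polynomially bounded in a strip $|\operatorname{Im}t|<h'$ with $h'>h$. Suppose that $\mathcal L\psi\ge0$. Let $\mathcal J$ be a finite set of nonzero integers, and let $a_j/j\ge3.5$ for $j\in\mathcal J$. Then, on the real axis,
$$\prod_{j\in\mathcal J}(1-\partial/a_j)^2\,\psi''\ge0 .$$

*Proof:* We take Fourier transforms of tempered distributions, with $\partial$ corresponding to $i\xi$. The hypothesis on $\psi$ permits shifts by $\pm ih$, so $\widehat{\mathcal L\psi}=(1-\cosh h\xi)\hat\psi$. The function in the statement therefore has transform $(2/h^2)\,\mu\,\widehat{\mathcal L\psi}$, where
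$$\mu(\xi)=\left(\frac{h\xi/2}{\sinh(h\xi/2)}\right)^{2}\prod_{j\in\mathcal J}(1-i\xi/a_j)^2 .$$
With $p_j=2\pi j/h=3.5j$, the product formula for $\sinh$ gives
$$\mu(\xi)=\prod_{j\in\mathcal J}\left(\frac{1-i\xi/a_j}{1-i\xi/p_j}\right)^{2}\prod_{j\notin\mathcal J,\ j\ne0}(1-i\xi/p_j)^{-2},$$
where the factors $j$ and $-j$ are paired for large $|j|$.

Each $(1-i\xi/p_j)^{-1}$ is the transform of a one-sided exponential distribution. Each ratio in the first product equals
$$\frac{p_j}{a_j}+\Big(1-\frac{p_j}{a_j}\Big)(1-i\xi/p_j)^{-1},\qquad 0<\frac{p_j}{a_j}\le1,$$
and is also the transform of a probability distribution. Hence so is $\mu$. Since $\mu$ is a Schwartz function, this distribution has a Schwartz density. The function in the statement is $2/h^2$ times the convolution of that density with $\mathcal L\psi$, so it is nonnegative. ∎

### C. Counting the Mass Points

*Theorem 1:* Suppose that $q_{k+1}-q_k\ge3.5\sigma$ for $1\le k\le K-2$. Then for every $P>0$ the capacity-achieving input is unique and has at most $K$ mass points. Moreover, $C$ is strictly concave.

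*Proof:* Put $t_k=x-q_k$ and $c_k=\log(R_{k+1}/R_k)$. We have $\sum_iW_i'=0$ and $W_i'(x)=\phi(x-q_{i-1})-\phi(x-q_i)$. Together with (2), this gives
$$g'(x)=\sum_{k=1}^{K-1}\phi(t_k)\big[\ell_{\Delta_{k+1}}(t_k)-\ell_{\Delta_k}(-t_k)-c_k\big]-2\gamma x .$$
Differentiating again,
$$g''(x)=-\sum_{k=1}^{K-1}\phi(t_k)\Psi_k(t_k)-2\gamma,\qquad \Psi_k(t)=\psi_{\Delta_{k+1}}(t)+\psi_{\Delta_k}(-t)-c_kt .$$
Since $\mathcal L$ annihilates linear functions, Lemma 3 shows that $\mathcal L\Psi_k>0$. Now consider
$$G(x):=-\frac{g''(x)}{\phi(x)}=\sum_{k=1}^{K-1}e^{q_kx-q_k^2/2}\,\Psi_k(x-q_k)+2\gamma\int_{\mathbb R}e^{xz-z^2/2}\,dz,$$
and apply $T(\partial)$, where $T(z)=\prod_{k=1}^{K-1}(z-q_k)^2$.

The last term of $G$ becomes $2\gamma\int T(z)e^{xz-z^2/2}dz$, which is positive. The $k$th term becomes
$$e^{q_kx-q_k^2/2}\prod_{l\ne k}(q_l-q_k)^2\cdot\left[\prod_{l\ne k}\Big(1-\frac{\partial}{q_l-q_k}\Big)^2\Psi_k''\right](x-q_k).$$
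This is nonnegative by Lemma 4, with $a_j=q_{k+j}-q_k$. Hence $T(\partial)G>0$ everywhere.

By Rolle's theorem, each factor $\partial-q=e^{qx}\partial\,e^{-qx}$ reduces the number of real zeros by at most one. So $g''$ has at most $2K-2$ real zeros.

Suppose that $|S|\ge K+1$. Points of $S$ are maxima of $g$, so $g'$ vanishes at $K+1$ of them and at $K$ points in between. Then $g''$ has at least $2K$ zeros, a contradiction. Thus $|S|\le K$.

By Lemma 1(c), only one input supported on $S$ has output distribution $R$. By Lemma 1(b), this input is the unique optimum, and $C(P')<b+\gamma P'$ for every $P'\ne P$. As $P$ was arbitrary, $C$ is strictly concave. ∎

The bound $K$ cannot be lowered, because $C(P)>\log(K-1)$ when the bins are wide enough and $P$ is large. If the quantizer is symmetric, uniqueness forces the optimal input to be symmetric. For $K=2$ this recovers the antipodal input of [1].

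*Corollary 1:* For a one-bit quantizer with any threshold and any $P>0$, the optimal input is unique and has exactly two mass points. The capacity maximized over all Borel one-bit quantizers is achieved by a binary input.

*Proof:* The first claim is Theorem 1 with $K=2$, since $C(P)>0$. The second follows because the maximum is attained by a threshold quantizer [3, Thm. 1]. ∎

## IV. A BOUND THAT DOES NOT DEPEND ON $K$

We now allow arbitrary bin widths. Assume that all thresholds lie in $[-A,A]$, with $A\ge2$. In this section, all implied constants are absolute. In particular, they do not depend on $K$, $P$ or the thresholds.

### A. Estimates on the Real Axis

Let $w_i=\min(\Delta_i,1)$. Then $W_i(x)\le w_i$ and $\sum_iw_i\le2A+2$. Put
$$\alpha_i=\log(w_i/R_i)\ge0,\qquad U(x)=\sum_i\alpha_iW_i(x),$$
so that
$$g(x)=\sum_iW_i(x)\log\frac{W_i(x)}{w_i}+U(x)-\gamma x^2-b. \tag{5}$$

*Lemma 5:* We have $0\le b\le\log(2A+2)$, $\gamma\le1/2$, and
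$$0\le U(x)\le x^2/2+2\log(2A+2)$$
for real $x$. There is $L$ with $A\le L=O(A^2)$ such that $S$ has at most two points outside $[-L,L]$.

*Proof:* Using the normalized $w_i$ as a reference output distribution gives $C(P)\le\log(2A+2)$. By (1) at $x=0$, we have $b\ge d(0)\ge0$. Hence $b\le C(P)$ and $\gamma P\le C(P)\le P/2$. The first sum in (5) is at least $-\log(2A+2)$ by the log-sum inequality, so (1) gives the bound on $U$.

Now let $x=q_{K-1}+t$ with $t\ge2$. We have
$$g''=\sum_iW_i''\Big(\log\frac{W_i}{w_i}+\alpha_i\Big)+\sum_i\frac{(W_i')^2}{W_i}-2\gamma .$$
For $i<K$, the quantity $W_i''(x)=\int_{q_{i-1}}^{q_i}((x-z)^2-1)\phi(x-z)\,dz$ is positive, and
$$\sum_{i<K}W_i''=-W_K''=t\phi(t).$$
Also, for $i<K$, we have $W_i/w_i\le e^{-t^2/2}$, and $(W_i')^2/W_i\le2W_i''$ by the Cauchy–Schwarz inequality. Since $W_K\ge1/2$ and $\alpha_K\ge0$, the two terms with $i=K$ contribute at most $2t\phi(t)$. Finally,
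$$(t+s)^2\phi(t+s)\le t^2e^{-t^2/2}\phi(s)\qquad(s\ge0),$$
so that $\sum_{i<K}\alpha_iW_i''(x)\le t^2e^{-t^2/2}U(q_{K-1})$. Altogether,
$$g''(x)\le t\phi(t)\Big[4-\frac{t^2}{2}+\sqrt{2\pi}\,t\,U(q_{K-1})\Big].$$
This is negative once $t$ exceeds a constant multiple of $A^2$. The left tail is symmetric. A strictly concave nonpositive function has at most one zero on an interval, which proves the last claim. ∎

### B. Branch Points

Let $Z$ be the set of complex zeros of $W_1,\dots,W_K$. These are the branch points of $g$. Going once around a circle changes $g$ by $2\pi i\sum_jn_jW_j$, where $n_j$ counts the zeros of $W_j$ inside it. Such a sum is positive on the real axis unless all $n_j$ vanish. We will use this to show that $g$ cannot be extremely small anywhere. First we need a circle that keeps clear of $Z$.

*Lemma 6:* Let $u\in[-L,L]$, and let $\zeta$ be a point of $Z$ nearest to $u$. Then $1.8\le|\zeta-u|=O(L)$. The disc $|x-\zeta|<1/L$ contains $O(1)$ zeros of the $W_i$, counted with multiplicity, and they belong to bins of width $\Omega(1/L)$. There is a radius $r\le1/(4L)$ with $r=\Omega(1/L)$ such that the annulus $r/2<|x-\zeta|<2r$ does not meet $Z$.

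*Proof:* The lower bound on $|\zeta-u|$ follows from (2) and Lemma 2(a). The entire function $\Phi$ has a zero, since otherwise Hadamard's theorem would make it the exponential of a polynomial. As $W_K(x)=\Phi(x-q_{K-1})$, the upper bound follows.

Let $x$ be a zero of $W_i$. Lemma 2(b), applied at each finite end of the bin, shows that $\operatorname{Re}x\in[q_{i-1},q_i]$. Also $\Delta_i|\operatorname{Im}x|\ge\pi$, since otherwise the integrand defining $W_i(x)$ would stay in an open half-plane. So a bin with a zero in the disc has width $\Omega(1/L)$ and meets a fixed interval of length $2/L$. There are $O(1)$ such bins.

Each $W_i$ satisfies
$$(\partial+x-q)(\partial+x-q')\,\partial W_i=0,$$
where $q,q'$ are the ends of the bin (take $q=q'$ for an unbounded bin). In the variable $s=L(x-\zeta)$, this is a monic linear equation whose coefficients are $O(1)$ on $|s|\le4$. Hence
$$\sup_{|s|\le4}|W_i|=O\Big(\sup_{|s|\le1}|W_i|\Big).$$
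By Jensen's formula, $W_i$ has $O(1)$ zeros in $|s|<1$.

The annuli with $r=4^{-j}/L$, $j\ge1$, are disjoint. One of the first $O(1)$ of them therefore misses $Z$. ∎

### C. Counting the Mass Points

*Theorem 2:* There is an absolute constant $\kappa$ with the following property. If all thresholds lie in $[-A\sigma,A\sigma]$, where $A\ge2$, then for every $K$ and every $P>0$, each capacity-achieving input has at most $A^\kappa$ mass points.

*Proof:* Fix $u\in[-L,L]$, and take $\zeta$ and $r$ from Lemma 6. For a disc $B$, let $\lambda B$ be the concentric disc with $\lambda$ times the radius. Let $B_0$ be the disc of radius $0.1$ about $u$, and put $\varepsilon=\sup_{B_0}|g|$.

*Step 1: a chain of discs.* We construct $B_0,\dots,B_n$, with $n=O(\log L)$, such that $B_{j+1}\subset3B_j$ and each open disc $10B_j$ misses $Z$.

- Enlarge $B_0$ about $u$, by factors of at most $3$, until its radius is $|u-\zeta|/10$.
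- Move the center $x$ along the segment toward $\zeta$, at most one radius at a time and with radius $|x-\zeta|/10$, until $|x-\zeta|=r$. These discs are admissible because $\zeta$ is a nearest point of $Z$ to $u$.
- Shrink the radius to $r/20$, and call the resulting disc $B^*$.
- Move the center once around the circle $|x-\zeta|=r$ in $O(1)$ steps, ending with $B_n=B^*$.

All the discs $10B_j$ lie in a region $|x|=O(L)$.

*Step 2: an upper bound.* Continue each $\log(W_i/w_i)$, and hence $g$, along the chain. We have
$$|W_i(x)|\le e^{(\operatorname{Im}x)^2/2}\,W_i(\operatorname{Re}x). \tag{6}$$
So the real part of $\log(W_i/w_i)$ is bounded above by $O(L^2)$ throughout. Its value at $u$ is $O(L^2)$ in modulus, because $W_i(u)\ge w_i\phi(|u|+A+1)$.

Apply the Borel–Carathéodory inequality in each $10B_j$ in turn. Each step loses an absolute constant factor, so $|\log(W_i/w_i)|\le L^{O(1)}$ on every $9B_j$, uniformly in $i$. By (5), (6) and Lemma 5, it follows that $|g|\le\Lambda$ on every $9B_j$, where $\Lambda=e^{O(L^2)}$.

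*Step 3: a lower bound.* Hadamard's three-circles theorem gives $\sup_{3B}|f|\le(\sup_B|f|\,\sup_{9B}|f|)^{1/2}$ for analytic $f$. By induction along the chain, both branches of $g$ obtained on $B^*$ are bounded there by $\Lambda(\varepsilon/\Lambda)^{2^{-n}}$. They differ by $\pm2\pi iV$, where
$$V=\sum_jn_jW_j,\qquad n_j\ge0,\qquad 1\le\sum_jn_j=O(1).$$
Hence $\sup_{B^*}|V|\le\Lambda(\varepsilon/\Lambda)^{2^{-n}}$.

The function $V$ is entire. Triple $B^*$ about its center $n'=O(\log L)$ times, until it contains $[-A,A]$. After enlarging $\Lambda=e^{O(L^2)}$ if necessary, (6) shows that $|V|\le\Lambda$ on the ninefold dilates of these discs. The three-circles theorem then gives
$$\sup_{[-A,A]}V\le\Lambda(\varepsilon/\Lambda)^{2^{-n-n'}} .$$
On the other hand, a bin with $n_j\ge1$ has width $\Omega(1/L)$. At a finite end of that bin, $V\ge W_j=\Omega(1/L)$. Comparing the two bounds yields
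$$\log(\Lambda/\varepsilon)\le2^{n+n'}\,O(L^2)=L^{O(1)}.$$

*Step 4: the count.* By Jensen's formula, $g$ has $O(\log(\Lambda/\varepsilon))=L^{O(1)}$ zeros in $B_0$. Cover $[-L,L]$ by $O(L)$ such discs and apply Lemma 5. This gives $|S|\le L^{O(1)}+2\le A^\kappa$. ∎

## V. DEPENDENCE ON THE POWER CONSTRAINT

### A. Low and High SNR

Fix an arbitrary quantizer with interval bins. Let $\mathcal E$ be the set of $P>0$ such that $C$ is affine on a neighborhood of $P$. The following proposition identifies when the extra point is needed.

*Proposition 1:* If $P\notin\mathcal E$, some optimal input has at most $K$ points. In each connected component of $\mathcal E$, only finitely many powers have such an optimal input.

*Proof:* Fix $P$. The inputs supported on $S$ with output distribution $R$ form a polytope, defined by $K$ linear equations and nonnegativity. By Lemma 1(c), its vertices are exactly its members with at most $K$ points.

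The second moments of its members fill an interval $[P_-,P_+]$ containing $P$. By Lemma 1(b), this is exactly the set where $C(P')=b+\gamma P'$. At each such $P'$, the optimal inputs are the members with second moment $P'$.

If $P\notin\mathcal E$, then $P$ is an endpoint of the interval, and is attained at a vertex. If $P\in\mathcal E$, the supporting line $b+\gamma P'$ agrees with $C$ on the whole component containing $P$. Only finitely many powers in that component are attained at vertices. ∎

Thus the $K$-point conjecture for a given quantizer is equivalent to strict concavity of $C$.

*Theorem 3:* For every quantizer, $\mathcal E$ is a finite, possibly empty, union of intervals bounded away from $0$ and $\infty$. In particular, $K$ points achieve capacity for all sufficiently small and all sufficiently large $P$.

*Proof:* Wilkie [12] proved that the real field, expanded by all everywhere-defined Pfaffian functions, is o-minimal. These functions include $\exp$ and $\Phi$. Consequently, a subset of $\mathbb R$ defined by a first-order formula in polynomials, $\exp$ and $\Phi$ is a finite union of points and intervals. By [1], $C(P)$ is a maximum over $K+1$ points and their weights, so it has such a definition. Hence so does the open set $\mathcal E$, which therefore has finitely many components.

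By Lemma 1, $C$ is strictly increasing. It is also bounded, so no component is unbounded.

Suppose that $C$ is affine on $(0,P_1)$, and take $P$ in this interval. Since $C(0+)=0$, we have $b=0$. Then (1) at $x=0$ forces $R=W(0)$. If $f$ is the density of $X+N$ under an optimal input, then $f-\phi$ integrates to zero over each bin, and so has at least $K$ zeros. But $f(z)/\phi(z)=\mathbb E[e^{Xz-X^2/2}]$ is strictly convex, because $\mathbb E[X^2]=P>0$. It equals $1$ at most twice. Thus $K=2$, and this case is excluded by Theorem 1.

The last claim follows from Proposition 1. ∎

### B. Cells That Are Not Intervals

No argument that ignores the shape of the cells can prove the conjecture.

*Proposition 2:* For every $K\ge2$, there are $\sigma$, $P$ and a quantizer with $K$ cells, each a finite union of intervals, for which no input with at most $K$ points achieves capacity.

*Proof:* Let $\sigma$ be small, and define $\eta$ by $\Phi(\eta)=3/4$. Take cell $K$ to be $[1-\eta\sigma,1+\eta\sigma]\cup[2,\infty)$. For $1<i<K$, take cell $i$ to be $((i-1)\sqrt\sigma,\,i\sqrt\sigma]$. Let cell $1$ be the rest of the line.

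Write $e_i$ for the unit vectors and $v_w=(1-w)e_1+we_K$. As $\sigma\to0$, every finite limit $(x,W)$ of pairs consisting of an input point and its transition vector is of one of four types:

- $x=0$ and $W_K=0$;
- $x=1$ and $W=v_w$ with $w\le1/2$;
- $x\ge2$ and $W=v_w$ with $w\le1$;
- any other $x$, with $W=e_1$.

Put $r=1/(K-15/16)$, $R=(r,\dots,r,r/16)$, $\gamma=\log2$ and $P=3r/16$. For all these pairs,
$$D(W\|R)-\gamma x^2+\log r=-H(W)+\gamma(4W_K-x^2)\le0 .$$
For the second type, this follows from convexity in $w$. Equality holds at exactly $K+1$ pairs: $(0,e_i)$ for $i<K$, $(1,v_{1/2})$, and $(2,e_K)$.

As in Lemma 1(b), a distribution on limit pairs with second moment at most $P$ has mutual information at most $C_0=\gamma P-\log r$. Equality requires support on these $K+1$ pairs, output distribution $R$, and second moment $P$. These conditions have exactly one solution. It gives weight $r/16$ to $(1,v_{1/2})$, weight $r/32$ to $(2,e_K)$, weight $31r/32$ to $(0,e_1)$, and weight $r$ to each remaining pair. All $K+1$ weights are positive.

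The input points $0$, $(i-\tfrac12)\sqrt\sigma$ for $1<i<K$, $1$ and $2+\sqrt\sigma$ realize these pairs in the limit. An $o(1)$ change of weights meets the power constraint. So the lower limit of the capacity as $\sigma\to0$ is at least $C_0$.

Suppose that $K$-point optimal inputs existed along a sequence $\sigma\to0$. Pass to a subsequence on which their weights, points and transition vectors converge, allowing infinite limits for the points. A point that escapes to infinity has vanishing weight. The limit is therefore a distribution on at most $K$ pairs, with second moment at most $P$ and mutual information at least $C_0$. This is impossible. ∎

## VI. CONCLUSIONS

The bound $K+1$ of [1] can be replaced by $K$, with a unique optimizer, whenever the bins are at least $3.5\sigma$ wide. For every quantizer it can be replaced by $\min(K+1,A^\kappa)$, and by $K$ outside finitely many intervals of SNR.

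We have not proved the $K$-point conjecture in full. A counterexample would need a bounded bin narrower than $3.5\sigma$, fewer than $A^\kappa$ bins, and a straight segment in its capacity–power curve. We know of no such quantizer with interval bins.

The constant $3.5$ is not claimed to be optimal. However, to handle a spacing $\Delta$, the proof of Theorem 1 needs transition probabilities without zeros up to height $2\pi/\Delta$, and the zeros of $\Phi$ rule this out for small $\Delta$. We have also not estimated $\kappa$. For the unquantized channel with amplitude constraint $A$, the bound of [8] is $O(A^2)$, and it would be interesting to know whether the same order holds here.

## Appendix I : Positivity of a Truncated Cosine Integral

We show that $J(\beta,k)=\int_0^\beta e^{-w^2/2}\cos(kw)\,dw>0$ for $\beta>0$ and $|k|\le k_0=1.8\sqrt2$.

First take $k=k_0$. The half-waves of the integrand alternate in sign, and after the initial quarter-wave they decrease in area. So it suffices to check the first local minimum, at $\beta_0=3\pi/(2k_0)=1.8512\ldots$. There,
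$$J(\beta_0,k_0)=\sqrt{\pi/2}\;e^{-k_0^2/2}-e^{-\beta_0^2/2}\int_0^\infty e^{-\beta_0w-w^2/2}\sin(k_0w)\,dw .$$
The last integral is at most its first half-wave. Using $-w^2/2\le1/8-w/2$ and putting $a=\beta_0+1/2$, we bound it by
$$e^{1/8}\int_0^{\pi/k_0}e^{-aw}\sin(k_0w)\,dw=e^{1/8}\,\frac{k_0(1+e^{-a\pi/k_0})}{a^2+k_0^2}<0.254 .$$
Since $e^{-\beta_0^2/2}<0.181$ and $\sqrt{\pi/2}\,e^{-3.24}>0.049$, we get $J(\beta_0,k_0)>0.003$.

For $0<|k|<k_0$, put $\lambda=k_0/|k|>1$. Rescaling gives
$$J(\beta,k)=\lambda\int_0^{\beta/\lambda}e^{-(\lambda^2-1)w^2/2}\,\frac{\partial J(w,k_0)}{\partial w}\,dw .$$
The exponential factor is positive and decreasing, so integration by parts shows that this is positive. The case $k=0$ is immediate. ∎

## REFERENCES

[1] J. Singh, O. Dabeer and U. Madhow, "Transceiver design with low-precision analog-to-digital conversion: An information-theoretic perspective," arXiv:0804.1172, 2008.

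[2] H. S. Witsenhausen, "Some aspects of convexity useful in information theory," *IEEE Trans. Inf. Theory*, vol. 26, no. 3, 1980.

[3] T. Koch and A. Lapidoth, "At low SNR, asymmetric quantizers are better," *IEEE Trans. Inf. Theory*, vol. 59, no. 9, pp. 5421–5445, 2013.

[4] B. Rassouli, M. Varasteh and D. Gündüz, "Capacity region of a one-bit quantized Gaussian multiple access channel," in *Proc. IEEE Int. Symp. Inf. Theory*, 2017, pp. 2633–2637.

[5] B. Rassouli, M. Varasteh and D. Gündüz, "Gaussian multiple access channels with one-bit quantizer at the receiver," *Entropy*, vol. 20, no. 9, art. 686, 2018; arXiv:1703.02324.

[6] H. Atrsaei, M. Sarkiss and M. Wigger, "Channel capacity under the subtractive dithered quantization model," arXiv:2606.28842, 2026.

[7] J. G. Smith, "The information capacity of amplitude- and variance-constrained scalar Gaussian channels," *Inf. Control*, vol. 18, pp. 203–219, 1971.

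[8] A. Dytso, S. Yagli, H. V. Poor and S. Shamai, "The capacity achieving distribution for the amplitude constrained additive Gaussian channel: An upper bound on the number of mass points," *IEEE Trans. Inf. Theory*, vol. 66, no. 4, 2020.

[9] L. Barletta and A. Dytso, "On the evolution of the capacity-achieving input support for the amplitude-constrained AWGN channel," arXiv:2609.10039, 2026.

[10] I. I. Hirschman and D. V. Widder, *The Convolution Transform*. Princeton Univ. Press, 1955.

[11] W. Cauer, "The Poisson integral for functions with positive real part," *Bull. Amer. Math. Soc.*, vol. 38, pp. 713–717, 1932.

[12] A. J. Wilkie, "A theorem of the complement and some new o-minimal structures," *Selecta Math.*, vol. 5, pp. 397–421, 1999.
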